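\documentclass[leqno]{article}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}

\let\ge\geqslant
\let\le\leqslant
\let\eps\varepsilon

\newcommand\g{{\mathfrak g}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\form[2]{\langle #1,#2\rangle}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Hom{Hom}

\title{On half-dimensional abelian subspaces in Dynkin gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

This paper is about the Dynkin grading $\g=\bigoplus_j\g_j$ which a nilpotent
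element defines on an orthogonal or symplectic Lie algebra. We give a short proof
of the theorem of Elashvili, Jibladze and Kac \cite{EJK} that tells, from the
partition of the nilpotent, whether $\g_1$ contains an abelian subspace of
dimension $\frac12\dim\g_1$.

No abelian subspace of $\g_1$ is larger than that, and those which reach the bound
are of use in free field realizations of W-algebras, as explained in \cite{EJK}.
In type A the bound is always reached, by a result of Shoji (see
\cite[Section 3]{EJK}). For types B, C and D the answer is
\cite[Theorem 3.3 and Corollary 3.7]{EJK}. The proof there passes to strictly odd
nilpotents, maximizes three multilinear expressions by a sequence of local moves,
and then determines when each of the six resulting sums equals $\frac12\dim\g_1$.
Later Panyushev \cite{P} found the largest dimension of an abelian subspace of
$\g_1$ for all gradings defined by a single simple root, where $\g_1$ is an
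irreducible $\g_0$-module. We know of no second proof of the whole classification.

Our proof involves no maximization and treats all nilpotents at once. By counting
pairs of Jordan blocks of opposite parity, we write $\dim\g_1-2\dim\fa$, for an
abelian subspace $\fa$ spanned by root vectors, as a sum of nonnegative terms. If
$\fa$ has half dimension then all terms vanish, and the first three of them give
the classification. This is done in Sections \ref{secred} and \ref{sechalf}.
Section \ref{seccomp}, which is not needed for the theorem, obtains from the same
three terms the largest dimension of an abelian subspace for every partition. The
exceptional algebras, handled by computer in \cite{EJK}, are not considered.

No result of \cite{EJK} is assumed, but several ideas come from there: the
decomposition of $\g_1$, the use of Borel's theorem (credited there to the
referee), the observations behind Lemma \ref{local}, and the extremal subspaces.
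The new ingredient is the identity \eqref{identity}. The way we use it is modelled
on a standard argument of linear programming duality, which bounds an independent
set in a graph by means of a fractional perfect matching (see
\cite[Chapters 1 and 2]{SU} for these notions).

\section{Recollections}

The ground field is algebraically closed of characteristic zero. Let $V$ be a
finite-dimensional space with a nondegenerate bilinear form such that
$\form uv=\eps\form vu$, where $\eps=\pm1$. Let $\g$ be $\mathfrak{so}(V)$ if
$\eps=1$ (type B or D, according as $\dim V$ is odd or even) and
$\mathfrak{sp}(V)$ if $\eps=-1$ (type C).

Include a nilpotent $e\in\g$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$. Let
$\g_i\subseteq\g$ and $S_i\subseteq V$ be the eigenspaces of $\ad h$ and of $h$
with eigenvalue $i$, and put $s_i=\dim S_i$. The \emph{parts} of $e$ are the
dimensions of the irreducible summands of the $\mathfrak{sl}_2$-module $V$; we
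always count them with multiplicity. A part $p$ contributes to $h$ the eigenvalues
$p-1,p-3,\dots,1-p$, which we call its \emph{weights}. Thus $s_0$ is the number of
odd parts, and it is odd exactly in type B. Likewise $s_1$ is the number of even
parts. In types B and D every even part has even multiplicity
\cite[Section 5.1]{CM}, so there $s_1$ is even.

The form puts $S_i$ in duality with $S_{-i}$. An element $x\in\g_1$ is a family of
maps $x_i\colon S_i\to S_{i+1}$ in which $x_{-i-1}$ is minus the adjoint of $x_i$.
The $x_i$ with $i\ge0$ may be chosen freely, so
\[
\g_1=M_0\oplus M_1\oplus M_2\oplus\cdots,\qquad M_i=\Hom(S_i,S_{i+1}).
\]
In particular $\g_1\ne0$ if and only if $s_0s_1\ne0$. We identify $M_0$ with
$S_0\otimes S_1$, letting $u\otimes v$ act on $V$ by
$z\mapsto\form uz v-\form zv u$.

\begin{proposition}\label{rules}
The following commutation rules hold in $\g_1$.
\begin{itemize}
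\item[\rm(i)] $[M_i,M_j]=0$ unless $|i-j|=1$ or $i=j=0$.
\item[\rm(ii)] For $i\ge1$, elements $x\in M_{i-1}$ and $y\in M_i$ commute if and
only if the composite $y\circ x\colon S_{i-1}\to S_{i+1}$ is zero.
\item[\rm(iii)] Nonzero elements $u\otimes v$ and $u'\otimes v'$ of $M_0$ commute
if and only if either $\form u{u'}=0$, or $\g$ is orthogonal and $v,v'$ are
proportional.
\end{itemize}
\end{proposition}

\begin{proof}
By duality, an element of $\g_2$ is determined by its restrictions to the $S_k$
with $k\ge-1$. For $x,y\in\g_1$ and $k\ge0$, the restriction of $[x,y]$ to $S_k$
is $x_{k+1}y_k-y_{k+1}x_k$. The restriction to $S_{-1}$ involves only $x_0$ and
$y_0$, and is given by
\[
[u\otimes v,u'\otimes v']\,z=\form u{u'}\bigl(\eps\form zv v'-\form z{v'}v\bigr),
\qquad z\in S_{-1}\cong S_1^*.
\]
The three rules are read off from these two formulas.
\end{proof}

\section{Reduction to local inequalities}\label{secred}

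In this section $\g_1\ne0$. Put $j'=s_0+1-j$, and choose a basis
$u_1,\dots,u_{s_0}$ of $S_0$ in which $\form{u_j}{u_k}\ne0$ exactly for $k=j'$.
Call a subspace $\fa\subseteq\g_1$ \emph{split} if
\[
\fa=\bigoplus_{i\ge0}\fa_i\ \text{ with }\ \fa_i\subseteq M_i,
\qquad\text{and}\qquad
\fa_0=\bigoplus_ju_j\otimes Y_j\ \text{ with }\ Y_j\subseteq S_1.
\]

\begin{proposition}\label{split}
For every abelian subspace of $\g_1$ there is a split abelian subspace of the same
dimension.
\end{proposition}

\begin{proof}
Complete the $u_j$ to a basis of $V$ by bases of the $S_i$, $i>0$, and the dual
bases of the $S_{-i}$. The diagonal matrices in $\mathrm{SO}(V)$ or
$\mathrm{Sp}(V)$ form a maximal torus $T$ which fixes $h$, and the matrix units of
the $M_i$ are root vectors. Since root spaces are lines, a $T$-stable subspace of
$\g_1$ is spanned by matrix units, so it is split. Now the abelian subspaces of a
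given dimension form a closed $T$-stable subset of a Grassmannian, and by Borel's
theorem \cite[Theorem 10.4]{B} a torus acting on a nonempty projective variety has
a fixed point.
\end{proof}

\begin{definition}
For $i\ge0$, let $w_i$ be the number of pairs of parts $p<q$ of opposite parity
such that $i$ is a weight of the smaller part $p$.
\end{definition}

The product $s_is_{i+1}$ counts the pairs formed by a part with weight $i$ and a
part with weight $i+1$. Such parts have opposite parity, and once the smaller of
them has the required weight, the larger has its required weight automatically.
Sorting the pairs according to which of the two parts is smaller, we get
\begin{equation}\label{count}
\dim M_i=w_i+w_{i+1}.
\end{equation}

Define the \emph{defect} of a subspace $\fa\subseteq\g_1$ as
$\Delta(\fa)=\dim\g_1-2\dim\fa$. For split $\fa$ put $d_i=\dim\fa_i/\dim M_i$,
with $d_i=0$ if $M_i=0$. By \eqref{count} we have
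$\Delta(\fa)=\sum_{i\ge0}(w_i+w_{i+1})(1-2d_i)$, that is,
\begin{equation}\label{identity}
\Delta(\fa)=w_0(1-2d_0)+2\sum_{i\ge1}w_i(1-d_{i-1}-d_i).
\end{equation}

Now let $\fa$ be split and abelian. For $i\ge1$, let $X_i\subseteq S_i$ be the sum
of the images of all maps $S_{i-1}\to S_i$ belonging to $\fa_{i-1}$. Rule (ii) of
Proposition \ref{rules} gives
\begin{equation}\label{adjacent}
\fa_{i-1}\subseteq\Hom(S_{i-1},X_i),\qquad\fa_i\subseteq\Hom(S_i/X_i,S_{i+1}),
\end{equation}
and rule (iii) gives
\begin{equation}\label{dual}
\text{if $Y_j\ne0$ and $Y_{j'}\ne0$, then $\g$ is orthogonal and $Y_j=Y_{j'}$ is a line.}
\end{equation}
These two facts make every term of \eqref{identity} nonnegative:

\begin{lemma}\label{local}
Let $\fa$ be a split abelian subspace of $\g_1$.
\begin{itemize}
\item[\rm(i)] One has $d_0\le\frac12$. In type $\mathrm B$, equality forces $s_1=2$.
\item[\rm(ii)] If $i\ge1$ and $w_i\ne0$, then $d_{i-1}+d_i\le1$. Equality forces
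$\fa_{i-1}=\Hom(S_{i-1},X_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For orthogonal $\g$ the number $s_1$ is even and nonzero, hence at least $2$.
So in all types \eqref{dual} gives $\dim Y_j+\dim Y_{j'}\le s_1$. Summing over
$j$, we get $2\dim\fa_0\le s_0s_1$. In type B there is an index with $j=j'$, and
equality for this index reads $s_1=2\dim Y_j\le2$.

(ii) Both $M_{i-1}$ and $M_i$ are nonzero by \eqref{count}. The inclusions
\eqref{adjacent} give $d_{i-1}\le(\dim X_i)/s_i$ and $d_i\le1-(\dim X_i)/s_i$.
Hence $d_{i-1}+d_i\le1$, with equality only if both inclusions are equalities.
\end{proof}

\section{Attaining half dimension}\label{sechalf}

We prove the classification directly for arbitrary nilpotents, which is
\cite[Corollary 3.7]{EJK}, and then specialize it to the strictly odd ones, which
is \cite[Theorem 3.3]{EJK}.

\begin{theorem}\label{main}
Let $e$ be a nilpotent in a Lie algebra $\g$ of type $\mathrm B$, $\mathrm C$ or
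$\mathrm D$. Then $\g_1$ contains an abelian subspace of dimension
$\frac12\dim\g_1$ if and only if at least one of the following holds:
\begin{itemize}
\item[\rm(a)] every even part is smaller than every odd part;
\item[\rm(b)] every odd part is smaller than every even part, and in type
$\mathrm B$ there are exactly two even parts;
\item[\rm(c)] $\g$ is of type $\mathrm B$ or $\mathrm D$, there are exactly two
even parts (necessarily equal), and all parts smaller than these are equal to $1$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\g_1=0$, then all parts have the same parity and (a) holds vacuously. So let
$\g_1\ne0$. By the definition of the $w_i$, the three conditions read
\begin{center}
(a) $w_0=0$;\qquad
(b) $w_1=0$, and $s_1=2$ in type B;\qquad
(c) $w_2=0$, $\g$ is orthogonal, $s_1=2$.
\end{center}

\emph{Necessity.} By Proposition \ref{split} there is a split abelian $\fa$ with
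$\Delta(\fa)=0$. By Lemma \ref{local} all terms of \eqref{identity} are
nonnegative, so all of them vanish.

If $w_0=0$, we have (a). Otherwise $d_0=\frac12$, which in type B forces $s_1=2$.
So if $w_1=0$, we have (b). Otherwise $d_1=\frac12$ too, and Lemma
\ref{local}(ii) gives $\fa_0=S_0\otimes X_1$. Thus every $Y_j$ equals $X_1$, and
$\dim X_1=d_0s_1=s_1/2>0$. By \eqref{dual}, $\g$ is orthogonal and $s_1=2$.
Finally, if $w_2$ were nonzero, Lemma \ref{local}(ii) would give
$\fa_1=\Hom(S_1,X_2)$. This is impossible, because $\fa_1$ is nonzero and
annihilates $X_1\ne0$. Hence $w_2=0$, and we have (c).

\emph{Sufficiency.} Let $k\ge0$ and let $\fb$ be an abelian subspace of
$N=M_0\oplus\dots\oplus M_{k-1}$. Then
\[
\fa=\fb\oplus M_{k+1}\oplus M_{k+3}\oplus M_{k+5}\oplus\cdots
\]
is abelian by Proposition \ref{rules}(i). By \eqref{count}, the sum
$\dim M_k-\dim M_{k+1}+\dim M_{k+2}-\cdots$ telescopes to $w_k$, so
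$\Delta(\fa)=w_k+\dim N-2\dim\fb$. Choose a line $\ell\subseteq S_1$ and a maximal
isotropic subspace $L\subseteq S_0$. The orthogonal $L^\perp$ of $L$ in $S_0$
equals $L$ in types C and D, and is one dimension larger in type B. The following
subspaces $\fb$ are abelian by Proposition \ref{rules}:
\begin{equation}\label{extremal}
\renewcommand\arraystretch{1.3}
\begin{array}{c|l|l}
k&\fb&\Delta(\fa)\\
\hline
0&0&w_0\\
1&L\otimes S_1+L^\perp\otimes\ell
 &w_1\ \text{(types C, D)},\quad w_1+s_1-2\ \text{(type B)}\\
2&(S_0\otimes\ell)\oplus\Hom(S_1/\ell,S_2)\ \text{(types B, D)}
 &w_2+(s_0-s_2)(s_1-2)
\end{array}
\end{equation}
The three defects vanish under (a), (b) and (c) respectively.
\end{proof}

A nonzero nilpotent in a simple Lie algebra is \emph{strictly odd} if all labels
of its weighted Dynkin diagram, that is, the degrees of the simple root vectors
when $h$ is dominant, are $0$ or $1$.

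\begin{corollary}
Let $e$ be a strictly odd nilpotent with largest part $\mu$ in a simple Lie
algebra of type $\mathrm B$, $\mathrm C$ or $\mathrm D$. Then $\g_1$ contains an
abelian subspace of dimension $\frac12\dim\g_1$ exactly in the following cases:
\begin{itemize}
\item $\mu$ is even, all even parts equal $\mu$, and in type $\mathrm B$ there are
exactly two of them;
\item $\mu$ is odd and all odd parts equal $\mu$;
\item $\mu$ is odd, the type is $\mathrm B$ or $\mathrm D$, and the partition is
$[1^\nu(\mu-1)^2\mu^{\nu'}]$ with $\nu\ge0$, $\nu'\ge1$.
\end{itemize}
\end{corollary}

\begin{proof}
The simple root vectors generate $V$ from a lowest weight vector and have degrees
$0$ and $1$, so the eigenvalues of $h$ on $V$ are consecutive integers. Hence
$\mu-2$ is an eigenvalue, and so $\mu-1$ is a part. If $\mu$ is even, then (a)
fails, (c) implies (b), and (b) is the first case. If $\mu$ is odd, then (b)
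fails, while (a) and (c) are the second and third cases.
\end{proof}

\section{Computations}\label{seccomp}

The proof in \cite{EJK} also yields the largest dimension of an abelian subspace
when this is less than $\frac12\dim\g_1$, and our $w_0$ and $w_1$ occur near the
end of that calculation. Here we recover this information from \eqref{identity}.
Let $m=s_0-s_2$ be the number of parts equal to $1$.

\begin{proposition}\label{maxdim}
If $\g_1\ne0$, the least defect of an abelian subspace of $\g_1$ is
\[
\begin{array}{ll}
\min(w_0-2m,\ w_1+s_1-2)&\text{in type $\mathrm B$,}\\
\min(w_0,\ w_1)&\text{in type $\mathrm C$,}\\
\min(w_0-2m,\ w_1)&\text{in type $\mathrm D$.}
\end{array}
\]
\end{proposition}

\begin{proof}
These values occur in \eqref{extremal}, since $w_0-w_2=ms_1$ by \eqref{count}.
Conversely, let $\fa$ be split and abelian. Put $r=\dim X_1$ and
$t=(\dim X_2)/s_2$, with $t=0$ if $s_2=0$. By \eqref{adjacent} we have
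$d_2\le1-t$ and $\dim\fa_1\le(s_1-r)s_2t=(w_1+w_2-rs_2)t$. Keeping the first three
terms of \eqref{identity}, we get
\begin{equation}\label{lower}
\begin{aligned}
\Delta(\fa)&\ge w_0-2\dim\fa_0+2\bigl(w_1-\dim\fa_1+w_2(1-d_2)\bigr)\\
&\ge w_0-2\dim\fa_0+2\bigl((1-t)w_1+t\,rs_2\bigr)\\
&\ge w_0-2\dim\fa_0+2\min(w_1,rs_2).
\end{aligned}
\end{equation}
Put $\varphi(r)=s_0r$ in types C and D, and $\varphi(r)=(s_0-1)r+2$ in type B. All
$Y_j$ lie in $X_1$, so \eqref{dual} gives $2\dim\fa_0\le\varphi(r)$ for
$0\le r\le s_1$ in type C, and for $2\le r\le s_1$ in types B and D. On these
intervals $\Delta(\fa)$ is therefore at least
\[
F(r)=w_0-\varphi(r)+2\min(w_1,rs_2).
\]
The function $F$ is concave, so it is least at an endpoint. Since
$s_1s_2\ge w_1$, we have $F(s_1)=w_0-\varphi(s_1)+2w_1$, which is $w_1$ in types C
and D, and $w_1+s_1-2$ in type B. In type C we have $F(0)=w_0$, and we are done.

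Let $\g$ be orthogonal. For $r=0$, \eqref{lower} gives $\Delta(\fa)\ge w_0$. Both
the bound \eqref{lower} for $r=1$ and the value $F(2)$ are at least
$w_0-2s_0+2\min(w_1,s_2)$. This in turn is at least $\min(F(s_1),\,w_0-2m)$,
because $2s_0=\varphi(2)\le\varphi(s_1)$.
\end{proof}

\begin{examples}
In type D$_6$, the partitions $[1^2\,2^2\,3^2]$ and $[1\,2^4\,3]$ both have
$w_0=w_1=4$, $w_2=0$ and $\dim\g_1=12$. The first satisfies (c), so its $\g_1$ has
an abelian subspace of dimension $6$. The second has $s_1=4$ and satisfies none of
(a), (b), (c). Its least defect is $2$ by Proposition \ref{maxdim}, so its largest
abelian subspaces have dimension $5$. This agrees with the placement of these two
partitions in Table E7o of \cite{EJK}.
\end{examples}

\end{document}
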